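\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\rg}{rg}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title{The infinite-dimensional Poly--Raby theorems have a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
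\maketitle

\begin{abstract}
\noindent A recent theorem of Salas \cite{Salas} says that, for $k\geq2$, the squared distance to a closed subset of a Hilbert space is $\cC^k$ near a point of the set exactly when the set is a weakly $\cC^k$-submanifold there. A companion theorem singles out the $\cC^k$-submanifolds by an equicontinuity condition. We give a short proof of both results that uses only differential calculus and one application of the Banach--Steinhaus theorem. A single induction, in which only a first derivative is ever computed, supplies all the regularity needed for the two theorems. Nearest points are found as critical points of a convex function, so the theory of prox-regular sets is not needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

The idea of detecting the regularity of a set through its nearest points appears already in the work of Nash \cite{Nash} on analytic manifolds. In Hilbert spaces it was developed for convex bodies by Holmes \cite{Holmes} and by Fitzpatrick and Phelps \cite{FP}. For nonconvex sets it leads to the theory of prox-regularity \cite{PRT,CT}.

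For submanifolds of any codimension in $\R^n$, the question was settled by Poly and Raby \cite{PR}: when $k\geq2$, a closed set $M$ is a $\cC^k$-submanifold around precisely those of its points near which $d_M^2$ is $\cC^k$. Salas and Thibault \cite{ST} carried this over to Hilbert spaces when the $k$th derivatives are locally uniformly continuous or locally Lipschitz. The plain $\cC^k$ case was resolved by Salas \cite[Theorems~5.3 and~6.2]{Salas}. He showed that $d_M^2$ is $\cC^k$ if and only if $M$ is locally the graph of a mapping $\theta$ whose scalarizations $\langle\theta(\cdot),w\rangle$ are all $\cC^k$, and he found the equicontinuity condition on $d_M^2$ under which $\theta$ itself is $\cC^k$.

The passage from the distance to the graph is a short argument of Poly and Raby. Most of the work in \cite{Salas}, which is the only earlier proof we know, lies in the converse and in the equicontinuity criterion. The converse starts from the theorem of Guti\'errez and Llavona \cite{GL} that a weakly $\cC^k$ mapping is $\cC^{k-1}$. Three applications of the Banach--Steinhaus theorem and a computation of higher derivatives then show that $D\theta(z)^*w$ is jointly $\cC^{k-1}$. Next, a $\cC^{1,1}$ estimate and the theory of prox-regular sets provide a continuous metric projection, which is finally expressed through the inverse of a normal-coordinate map. The equicontinuity criterion takes a further lemma on higher derivatives.

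The purpose of this note is to prove both theorems, in full generality, with two short arguments in place of this chain. The first concerns operator-valued mappings $T$ such that $T(\cdot)y$ is $\cC^p$ for every vector $y$. Weakly smooth mappings are a special case, and the advantage of the larger class is that differentiation leads back into it. It is therefore enough to understand one derivative, and an induction yields at once the $\cC^{k-1}$ regularity of $\theta$, the joint smoothness and the equicontinuity criterion. The second argument solves the first-order equation for a nearest point before knowing that one exists. The function being minimized is convex near the origin, so the solution is automatically a minimizer.

Section~\ref{sec:prelim} fixes the definitions and proves the gradient formula for $d_M^2$. Section~\ref{sec:coordinates} gives the argument of Poly and Raby, and Section~\ref{sec:example} a curve that separates the two notions of submanifold. The two characterizations are proved in Sections~\ref{sec:weak} and~\ref{sec:strong}. Section~\ref{sec:conclusions} compares the proof with that of \cite{Salas}.

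\section{Preliminaries}\label{sec:prelim}

We fix an integer $k\geq2$, a real Hilbert space $\cH$ and a closed set $M\subset\cH$. All statements are local and invariant under translation, so we take the point under study to be $0\in M$. We put
\[
f:=\tfrac12d_M^2,\qquad\text{where }d_M(x)=\inf_{m\in M}\|x-m\|,
\]
and write $P_M(x)$ for the point of $M$ nearest to $x$ when there is exactly one. Given a closed subspace $Z$, we identify $\cH$ with $Z\times Z^\perp$ and call the two projections $\pi_Z$ and $\pi_{Z^\perp}$. Open balls of a space $X$ are written $B_X(0,r)$.

Derivatives are Fr\'echet derivatives, and the space $\cL(Y,E)$ of bounded operators carries the operator norm. For mappings of two variables, $D_1,D_2$ are the partial derivatives and $\nabla_1,\nabla_2$ the partial gradients. Besides the Banach--Steinhaus theorem, we use the mean value inequality, the inverse and implicit function theorems, and the fact that a mapping is $\cC^p$ when both of its partial derivatives exist and are jointly $\cC^{p-1}$; see, e.g., \cite[Chapter~2]{AMR}.

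\begin{definition}\label{def:submanifold}
A \emph{graph representation} of $M$ is a mapping $\theta:V\to Z^\perp$, defined on an open neighborhood $V$ of $0$ in a closed subspace $Z$, such that $\theta(0)=0$, $D\theta(0)=0$, and $M$ agrees with $\gph(\theta)$ near $0$. It is \emph{weakly $\cC^k$} if $\langle\theta(\cdot),w\rangle\in\cC^k(V,\R)$ for every $w\in Z^\perp$. The set $M$ is a \emph{$\cC^k$-submanifold} near $0$ if it has a $\cC^k$ graph representation, and a \emph{weakly $\cC^k$-submanifold} near $0$ if it has a weakly $\cC^k$ one.
\end{definition}

The second notion is that of \cite{Salas}. The first is equivalent to the definition by charts. Indeed, $(a,b)\mapsto(a,b-\theta(a))$ flattens a graph, while a chart gives a parametrization $\kappa$ with $\kappa(0)=0$, from which one obtains $\theta=\pi_{Z^\perp}\kappa\circ(\pi_Z\kappa)^{-1}$ with $Z=\rg D\kappa(0)$. In any graph representation, $Z$ is the set of velocities at $0$ of curves in $M$. Hence \emph{any two graph representations have the same $Z$ and agree near $0$.}

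To a graph representation we attach the mappings
\[
\gamma(z):=(z,\theta(z)),\qquad F(z,w):=\langle\theta(z),w\rangle,\qquad J(z,x):=\tfrac12\|x-\gamma(z)\|^2,
\]
where $z\in V$, $w\in Z^\perp$ and $x\in\cH$. If $\theta$ is $\cC^1$, then $\nabla_1F(z,w)=D\theta(z)^*w$, and the chain rule gives
\begin{equation}\label{eq:stationary}
\nabla_1J(z,x)=z-a-\nabla_1F\bigl(z,b-\theta(z)\bigr),\qquad x=(a,b).
\end{equation}
Both directions of the first characterization will come from the equation $\nabla_1J=0$.

The next lemma is classical \cite{Asplund,Fitzpatrick}, and so is its use to gain one derivative for the distance \cite{Foote}. We include the proof for completeness.

\begin{lemma}\label{lem:gradient}
The gradient of $f$ and the nearest points of $M$ are related as follows.
\begin{enumerate}
\item If $f$ is differentiable at $x$, then $P_M(x)$ exists and equals $x-\nabla f(x)$.
\item If $s$ is continuous on an open set $O$ and $s(x)$ is a point of $M$ nearest to $x$ for each $x\in O$, then $f$ is differentiable on $O$ and $\nabla f(x)=x-s(x)$.
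\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in M$ and $x,h\in\cH$ we have
\begin{equation}\label{eq:upper}
f(x+h)\leq\tfrac12\|x-m\|^2+\langle x-m,h\rangle+\tfrac12\|h\|^2.
\end{equation}
(i) Put $\bar m=x-\nabla f(x)$, and take any $m_n\in M$ with $\varepsilon_n:=\frac12\|x-m_n\|^2-f(x)\to0$. By \eqref{eq:upper}, $\langle m_n-\bar m,h\rangle\leq\varepsilon_n+o(\|h\|)$, with a remainder independent of $n$. The supremum over $\|h\|=t$ gives $\|m_n-\bar m\|\leq(\varepsilon_n+o(t))/t$. Letting $n\to\infty$ and then $t\to0$, we see that every minimizing sequence converges to $\bar m$. As $M$ is closed, $\bar m$ is the unique nearest point.

(ii) Apply \eqref{eq:upper} to the triples $(x,h,s(x))$ and $(x+h,-h,s(x+h))$ in place of $(x,h,m)$. This gives
\[
\langle x-s(x+h),h\rangle\leq f(x+h)-f(x)-\tfrac12\|h\|^2\leq\langle x-s(x),h\rangle,
\]
and the two outer terms differ by $o(\|h\|)$.
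\end{proof}

\section{The coordinates of Poly and Raby}\label{sec:coordinates}

The construction in this section is due to Poly and Raby \cite{PR}, and was transferred to Hilbert spaces in \cite{ST}; see also \cite[Proposition~3.1]{Salas}. It gives one implication of the first characterization, and defines the function $g$ that appears in the second.

\begin{proposition}\label{prop:coordinates}
Assume that $f$ is $\cC^k$ near $0$. Then $Z:=\rg DP_M(0)$ is closed, and
\[
\Psi(x):=\bigl(\pi_ZP_M(x),\ \pi_{Z^\perp}(x-P_M(x))\bigr)
\]
is a $\cC^{k-1}$-diffeomorphism from a neighborhood of $0$ onto an open set $Q=V\times B_{Z^\perp}(0,\delta)$. The set $M$ has a weakly $\cC^k$ graph representation $\theta:V\to Z^\perp$, and
\begin{equation}\label{eq:g}
g(z,w):=-\pi_Z\nabla f\bigl(\Psi^{-1}(z,w)\bigr)=\nabla_1F(z,w),\qquad(z,w)\in Q.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gradient}(i), $P_M=I-\nabla f$ is $\cC^{k-1}$ near $0$. The operator $DP_M(0)=I-\nabla^2f(0)$ is self-adjoint, and it is idempotent because $P_M\circ P_M=P_M$ and $P_M(0)=0$. It is thus the orthogonal projection onto a closed subspace $Z$. Consequently $D\Psi(0)=I$, and $\Psi$ is a $\cC^{k-1}$-diffeomorphism on an open neighborhood $U$ of $0$. Choose a neighborhood $Q=V\times B_{Z^\perp}(0,\delta)\subset\Psi(U)$ of $0$ so small that $P_M$ maps $W:=\Psi^{-1}(Q)$ into $U$.

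Let $x=\Psi^{-1}(z,w)\in W$. Since $P_M$ fixes $P_M(x)$, we have $\Psi(P_M(x))=(z,0)$, that is,
\[
P_M(x)=\Psi^{-1}(z,0)=:\gamma(z).
\]
Hence $\gamma(z)$ lies in $M\cap W$ and has the form $(z,\theta(z))$. Every point of $M\cap W$ is its own projection, so $M\cap W=\gamma(V)$. The mapping $\theta$ is $\cC^{k-1}$, and $\Psi(0)=0$, $D\Psi(0)=I$ give $\theta(0)=0$, $D\theta(0)=0$.

Write $x=(a,b)$. From $\nabla f(x)=x-\gamma(z)$ we get $z-a=g(z,w)$ and $b-\theta(z)=w$. As $z$ minimizes $J(\cdot,x)$, the expression \eqref{eq:stationary} vanishes, which is \eqref{eq:g}. Finally, $g$ is $\cC^{k-1}$, so $F(\cdot,w)$ is $\cC^k$ on $V$ for $\|w\|<\delta$, and by linearity for all $w$.
\end{proof}

\section{A separating example}\label{sec:example}

If $Z^\perp$ has finite dimension, a weakly $\cC^k$ graph representation is $\cC^k$, because its coordinates are. In general the two notions in Definition~\ref{def:submanifold} differ, as the following variant of \cite[Example~4.1]{Salas} shows.

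\begin{example}\label{ex:curve}
Let $\varphi\neq0$ be a $\cC^\infty$ function with compact support in $(1,2)$, and let $(e_n)$ be the standard basis of $\ell^2$. The functions $\varphi_n(t)=2^{-nk}\varphi(2^nt)$, $n\geq1$, have disjoint supports. Put
\[
\theta(t)=\sum_{n\geq1}\varphi_n(t)e_n,\qquad M=\gph(\theta)\subset\R\times\ell^2.
\]
The curve $\theta$ is smooth away from $0$ and $\|\theta(t)\|\leq\|\varphi\|_\infty|t|^k$, so $M$ is closed and $\theta$ is a graph representation. If $w\in\ell^2$, then $w_n\to0$, while $\|\varphi_n^{(j)}\|_\infty\leq\|\varphi^{(j)}\|_\infty$ for $j\leq k$. Hence $\sum w_n\varphi_n$ converges uniformly together with its first $k$ derivatives, and $\theta$ is weakly $\cC^k$. But if $\varphi^{(k)}(t_0)\neq0$, the sequence $\theta^{(k)}(2^{-n}t_0)=\varphi^{(k)}(t_0)e_n$ has no limit in norm. So $M$ is not a $\cC^k$-submanifold near $0$.\hfill$\Diamond$
\end{example}

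\section{Characterization of weakly smooth submanifolds}\label{sec:weak}

The following lemma contains all the functional analysis needed for the two theorems. It replaces Lemma~5.1, Corollary~5.2 and Lemma~6.1 of \cite{Salas}, together with the result quoted there from \cite{GL}. (For the function $F$, part (i) could also be deduced from the composition theorem of \cite{GL}.) The opening step, uniform boundedness applied to difference quotients, is a standard device; see, e.g., \cite[Section~2]{DR} for one real variable.

\begin{lemma}\label{lem:main}
Let $X,Y,E$ be Banach spaces, $V\subset X$ an open set and $p\geq1$ an integer. Let $T:V\to\cL(Y,E)$, put $G(z,y)=T(z)y$, and assume that $G(\cdot,y)$ is $\cC^p$ for each fixed $y\in Y$. Then:
\begin{enumerate}
\item $G$ is $\cC^p$ on $V\times Y$.
\item $T$ is $\cC^p$ if and only if $\{D_1^pG(\cdot,y):\|y\|\leq1\}$ is equicontinuous at each point of $V$.
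\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_n\neq v_n$ tend to the same point of $V$. Each $G(\cdot,y)$ is locally Lipschitz, so the operators $(T(u_n)-T(v_n))/\|u_n-v_n\|$ are bounded at every $y$. By the Banach--Steinhaus theorem they are bounded in norm. Since the sequences were arbitrary, $T$ is locally Lipschitz. Near each point we therefore have a bound $\|D_1G(z,y)\|\leq C\|y\|$, so that
\[
S(z)y:=D_1G(z,y)
\]
defines a locally bounded mapping $S:V\to\cL(Y,\cL(X,E))$. We identify this space isometrically with $\cL(X,\cL(Y,E))$ by exchanging the arguments. Then $DT=S$ wherever $T$ is differentiable. Moreover, for $\|y\|\leq1$ and small $h$, the mean value inequality gives
\[
\bigl\|T(z+h)y-T(z)y-(S(z)y)h\bigr\|\leq\|h\|\sup_{0\leq t\leq1}\|S(z+th)-S(z)\|,
\]
so $T$ is differentiable wherever $S$ is continuous. Thus, for every $j\geq1$,
\begin{equation}\label{eq:shift}
T\in\cC^j\iff S\in\cC^{j-1}.
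\end{equation}
We now argue by induction on $p$, for all spaces $E$ at once. For (i), we must show that $D_1G(z,y)=S(z)y$ and $D_2G(z,y)=T(z)$ are $\cC^{p-1}$.

Let $p=1$. We know that $T$ is continuous. So is $D_1G$, because $S$ is locally bounded, $S(\cdot)y$ is continuous, and
\[
\|S(z')y'-S(z)y\|\leq\|S(z')\|\,\|y'-y\|+\|S(z')y-S(z)y\|.
\]
The equicontinuity in (ii) says exactly that $S$ is continuous, so (ii) is \eqref{eq:shift} with $j=1$.

Let $p\geq2$, and apply the induction hypothesis to $S$, with $\cL(X,E)$ in place of $E$. Its first part shows that $D_1G$ is $\cC^{p-1}$. The partial derivative of $D_1G$ in $y$, namely $S$, is then $\cC^{p-2}$, and $T$ is $\cC^{p-1}$ by \eqref{eq:shift}. This proves (i). Its second part shows that the equicontinuity in (ii) is equivalent to $S\in\cC^{p-1}$, which by \eqref{eq:shift} is equivalent to $T\in\cC^p$.
\end{proof}

We can now prove the first theorem of Salas.

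\begin{theorem}[{\cite[Theorem~5.3]{Salas}}]\label{thm:weak}
For $k\geq2$ and a closed set $M\subset\cH$ containing $0$, these two conditions are equivalent:
\begin{enumerate}
\item $d_M^2$ is $\cC^k$ on a neighborhood of $0$.
\item Near $0$, the set $M$ is a weakly $\cC^k$-submanifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:coordinates} shows that (i) implies (ii).

Conversely, let $\theta:V\to Z^\perp$ be a weakly $\cC^k$ graph representation. By Lemma~\ref{lem:main}(i) with $T(z)=\langle\theta(z),\cdot\rangle\in\cL(Z^\perp,\R)$, the function $F$ is $\cC^k$. Hence $\nabla_1F$ and $\theta=\nabla_2F(\cdot,0)$ are $\cC^{k-1}$, and by \eqref{eq:stationary} so is $K:=\nabla_1J$. Since
\[
K(z,0)=z+D\theta(z)^*\theta(z)=z+o(\|z\|),
\]
we have $K(0,0)=0$ and $D_1K(0,0)=I$. Take $r>0$ so small that $B:=B_Z(0,r)$ lies in $V$,
\[
M\cap B_{\cH}(0,r)\subset\gamma(B)\subset M,\qquad\text{and}\qquad
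\|D_1K(z,x)-I\|\leq1\quad\text{for }\|z\|,\|x\|<r.
\]
For $\|x\|<r$, the Hessian $D_1K(\cdot,x)$ of $J(\cdot,x)$ is then positive semidefinite on $B$, so $J(\cdot,x)$ is convex on $B$.

The implicit function theorem gives an open neighborhood $O\subset B_{\cH}(0,r/2)$ of $0$ and a $\cC^{k-1}$ mapping $q:O\to B$ with $K(q(x),x)=0$. Let $x\in O$. A critical point of a convex function is a minimizer, so $\gamma(q(x))$ is a point of $\gamma(B)$ nearest to $x$. The remaining points of $M$ have norm at least $r$, so they are farther from $x$ than $\gamma(0)=0$ is. Thus $\gamma(q(x))$ is a point of $M$ nearest to $x$. By Lemma~\ref{lem:gradient}(ii), $\nabla f=I-\gamma\circ q$ on $O$. This mapping is $\cC^{k-1}$, so $f$ is $\cC^k$.
\end{proof}

When $\cH$ has finite dimension, weakly $\cC^k$ means $\cC^k$, and we recover the theorem of \cite{PR}. For the curve of Example~\ref{ex:curve}, on the other hand, $d_M^2$ is $\cC^k$ near $0$ although $M$ is not a $\cC^k$-submanifold.

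\section{Characterization of smooth submanifolds}\label{sec:strong}

The second theorem of Salas is part (ii) of Lemma~\ref{lem:main}, read through the identity \eqref{eq:g}.

\begin{theorem}[{\cite[Theorem~6.2]{Salas}}]\label{thm:strong}
For $k\geq2$ and a closed set $M\subset\cH$ containing $0$, these two conditions are equivalent:
\begin{enumerate}
\item Near $0$, the set $M$ is a $\cC^k$-submanifold.
\item $d_M^2$ is $\cC^k$ near $0$, and the mapping $g=-\frac12\pi_Z\circ\nabla d_M^2\circ\Psi^{-1}$ of Proposition~\ref{prop:coordinates} has the following property: for some open neighborhood $V_0\subset V$ of $0$ and some $\rho\in(0,\delta)$, the family
\begin{equation}\label{eq:family}
\bigl\{D_1^{k-1}g(\cdot,w):w\in Z^\perp,\ \|w\|\leq\rho\bigr\}
\end{equation}
is equicontinuous at each point of $V_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under either condition $d_M^2$ is $\cC^k$ near $0$; for (i) this follows from Theorem~\ref{thm:weak}. Let $\theta$ be the weakly $\cC^k$ graph representation of Proposition~\ref{prop:coordinates}. As graph representations agree near $0$, condition (i) holds if and only if $\theta$ is $\cC^k$ on some open neighborhood $V_0\subset V$ of $0$. By Lemma~\ref{lem:main}(ii) with $T(z)=\langle\theta(z),\cdot\rangle$, this means that $\{D_1^kF(\cdot,w):\|w\|\leq1\}$ is equicontinuous at each point of $V_0$. By linearity in $w$, the radius $1$ may be replaced by any $\rho\in(0,\delta)$. By \eqref{eq:g} and the isometry $Z^*\simeq Z$, the resulting family is \eqref{eq:family}.
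\end{proof}

\section{Conclusions}\label{sec:conclusions}

The statements proved here are those of \cite{Salas}, and the passage from the distance to the graph is still that of \cite{PR}. Table~\ref{tab:comparison} records what has changed in the remaining steps.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.26\textwidth}>{\raggedright\arraybackslash}p{0.38\textwidth}>{\raggedright\arraybackslash}p{0.26\textwidth}}
\toprule
Step & In \cite{Salas} & In this note\\
\midrule
$\theta$ is $\cC^{k-1}$ & Quoted from \cite{GL} & The induction of Lemma~\ref{lem:main}\\
$D\theta(z)^*w$ is jointly $\cC^{k-1}$ & Three uses of Banach--Steinhaus and formulas for higher derivatives & The same induction\\
Equicontinuity criterion & A separate lemma on derivatives of top order & The same induction\\
Nearest points exist & A $\cC^{1,1}$ estimate and quoted results on prox-regularity & $q(x)$ is a critical point of a convex function\\
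Nearest points vary smoothly & Inversion of the normal-coordinate map and comparison with $\Psi$ & $q$ is an implicit function\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs.}
\label{tab:comparison}
\end{table}

The proof also shows that the splitting is a first-order phenomenon. In the case $p=1$ of Lemma~\ref{lem:main}, the joint smoothness of $T(z)y$ needs only the continuity of each $S(\cdot)y$, whereas the smoothness of $T$ needs the continuity of $S$ in operator norm. The induction carries this difference unchanged to order $k$, where the first property governs $d_M^2$ and the second governs $M$.

\end{document}
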